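\documentclass[10pt]{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{On the moduli spaces of branched double covers of curves of genus 7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\cR_{g,2n}$ be the moduli space of double covers of smooth complex curves of genus $g$, branched at $2n>0$ unordered points. Its points are the triples
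$$
(C,B,\eta),
$$
where $C$ has genus $g$, $B$ is a reduced effective divisor of degree $2n$ and $\eta\in\Pic^n(C)$ satisfies $\eta^2\cong\cO_C(B)$. It is an irreducible variety of dimension $3g-3+2n$. We are interested in the following problem:

{\it For which $g$ and $n$ is $\cR_{g,2n}$ unirational?}

If $2n\geq g$ then $B$ moves in a linear system on a general pair $(C,\eta)$. The question then reduces to the same one for the universal Picard variety, which is unirational for $g\leq 9$, ([V]). If $2n<g$ then $\eta^2$ is a special line bundle, and the problem is closer to the one for the Prym moduli space $\cR_g$ of \'etale covers. The latter is unirational for $g\le 7$ and uniruled for $g=8,9$, (see [FV1], [FV2], [FV3]).

Less is known about branched covers. Bud proved that $\cR_{g,2}$ is uniruled for $3\leq g\leq 6$ and of general type for $g\geq 16$, ([B]). Knutsen, Lelli-Chiesa and Verra proved the unirationality of $\cR_{g,2}$ for $3\le g\leq 5$, of $\cR_{g,4}$ for $2\le g\leq 5$ and of $\cR_{g,6}$ for $g=2,3$, ([KLV]). They use Nikulin surfaces of non standard type. These have 11 moduli, which is too few to contain a general cover of a curve of genus 7. In this note we settle the genus 7 case of the problem.

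\begin{maintheorem}
$\cR_{7,2n}$ is unirational for every $n\geq 1$. In particular $\cR_{7,2}$, $\cR_{7,4}$ and $\cR_{7,6}$ are unirational.
\end{maintheorem}

The substance of the theorem is in the three cases $n=1,2,3$. To prove them we use K3 surfaces of Picard number two, to which the line bundle extends but the double cover does not. Here is an outline for $n=2$.

A general pair $(C,\eta)$, with $\deg\eta=2$, is embedded in $\bP^3$ by $\omega_C\otimes\eta^{-1}$ and lies on a unique quartic surface $S$. Let $H$ be the class of $C$ on $S$. Then $\eta$ is the restriction of a class $N$ with $N^2=-4$. For a curve $C_f\in|H|$ of equation $f$, the sections of $\cO_{C_f}(2N)$ form the kernel of the multiplication map
$$
\mu_f:H^1(S,2N-H)\to H^1(S,2N).
$$
These two spaces have dimensions 4 and 6. Now fix the vector $e$ in the source, and let the curve vary. The equation
$$
\mu_f(e)=0
$$
imposes 6 linear conditions on the 8-dimensional space $H^0(S,H)$. So each pair $(S,e)$ gives a pencil of curves, each endowed with a section of the square of a line bundle. The pairs $(S,e)$ form a unirational family, because $S$ can be obtained from an {\it arbitrary} pair (curve, line bundle). It remains to show that these pencils contain smooth curves and sweep out $\cR_{7,4}$. We deduce this from a dimension estimate on singular curves.

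For $n=3$ we distinguish one branch point $p$ and work with $\eta(-p)$, which has again degree 2. For $n=1$ we do the same, and the quartic is replaced by an intersection of three quadrics in $\bP^5$.

The K3 surfaces that occur for $n=1$ are those of Barth and Verra, who studied the curves of $|H|$ on which $N$ restricts to a torsion bundle, ([BV], see also [FK]). The idea of reading sections of powers of $\cO_C(N)$ from multiplication maps between $H^1$'s of the surface comes from that work. The net of quadrics through a Prym-canonical curve of genus 7 is used in [FV1], where it defines a Nikulin surface.

In section 3 we construct the family of K3 surfaces. In section 4 we show that the equation $\mu_f(e)=0$ defines an irreducible variety. The theorem is proved in section 5.

\section{Preliminaries on curves and notations}

By a {\it planar curve} we mean an integral projective curve with locally planar singularities. Any integral curve on a smooth projective surface is planar. We will use the following standard facts.

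(a) A planar curve $C$ is Gorenstein. The group $\Pic^0(C)$ is smooth and connected, of dimension $p_a(C)$, and its 2-torsion is finite.

(b) The Hilbert scheme of subschemes of length $k$ of a planar curve has dimension $k$, ([AIK]).

(c) Planar curves are unobstructed and smoothable. Hence the planar curves of arithmetic genus 7 form a smooth irreducible algebraic stack $\mathfrak M$ of dimension 18. The singular ones form a closed substack of dimension $\leq 17$.

(d) ${\mathcal M}_{7,8}$ is unirational, (cfr. [L]). Indeed a general curve of genus 7 is birational to a plane septic with 8 nodes in general position. The septics with these nodes form a $\bP^{11}$, so 8 further general points can be imposed.

In the next two lemmas $m\geq 0$ and $\eps\in\{0,1\}$ are integers with $m+\eps>0$. We put
$$
n=m+\eps .
$$
The letter $Z$ denotes a subscheme of length $\eps$, that is, the empty set or a point.

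\begin{definition}
Let $C$ be a planar curve. Then $Y(C)$ is the space of triples $(\xi,Z,[\phi])$, where $\xi\in\Pic^m(C)$, $Z\subset C$ and $[\phi]\in\bP\Hom(\cI_{Z/C},\xi^2)$.
\end{definition}

If $C$ is smooth then $[\phi]$ is the same as an effective divisor $D\in|\xi^2(Z)|$, of degree $2m+\eps$. We set
\begin{equation}\label{cover}
\eta:=\xi(Z),\qquad B:=D+Z .
\end{equation}
Then $\eta^2\cong\cO_C(B)$. If $B$ is reduced, $(C,B,\eta)$ is a double cover with $2n$ branch points. Every such cover of $C$ arises in this way.

\begin{lemma}\label{irr}
If $C$ is smooth then $Y(C)$ is smooth and irreducible of dimension $2n$.
\end{lemma}

\begin{proof}
$Y(C)$ is the pull-back of the squaring map $\Pic^m(C)\to\Pic^{2m}(C)$ by
$$
a:C^{(\eps)}\times C^{(2m+\eps)}\to\Pic^{2m}(C),\qquad a(Z,D)=\cO_C(D-Z).
$$
Fixing $Z$ and all the points of $D$ but one, we obtain a translate of the Abel--Jacobi map. Hence $a$ is surjective on fundamental groups. The squaring map is a connected \'etale cover, so the same is true of its pull-back.
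\end{proof}

The same argument works in families. Let ${\mathcal C}\to T$ be a family of smooth curves over an irreducible base. The spaces $Y({\mathcal C}_t)$ form a variety which is \'etale over a product of relative symmetric powers. It is therefore smooth over $T$ with irreducible fibres, and so it is irreducible. In particular $\cR_{g,2n}$ is irreducible.

\begin{lemma}\label{bound}
For every planar curve $C$ one has $\dim Y(C)\leq 2n$.
\end{lemma}

\begin{proof}
Write $\cI=\cI_{Z/C}$. A non zero $\phi:\cI\to\xi^2$ is injective, because $C$ is integral. Its image is $\cI_{D/C}\otimes\xi^2$, where $D$ is a subscheme of length $\chi(\xi^2)-\chi(\cI)=2m+\eps$. By (b) the subschemes $D$ depend on $2m+\eps$ parameters.

Fix $Z$ and $D$. Then $\xi^2$ is determined up to an element of the group
$$
G=\{M\in\Pic^0(C)\ /\ M\otimes\cI\cong\cI\},
$$
and $\xi$ is determined by $\xi^2$ up to finitely many choices. Let ${\mathcal A}$ be the sheaf of endomorphisms of $\cI$. It is the structure sheaf of an integral curve $C_1$, finite and birational over $C$. Thus $H^0({\mathcal A})=\mathbb C$, and $[\phi]$ is determined by $\xi$, $Z$ and $D$.

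If $Z$ is empty or a smooth point then $G$ is trivial. In this case $Z$ depends on $\eps$ parameters and we obtain the bound $2m+2\eps=2n$.

Assume that $Z$ is one of the finitely many singular points. Since $C$ is Gorenstein, ${\mathcal H}om(\cI,\cO_C)/\cO_C$ has length 1. Hence ${\mathcal A}/\cO_C$ has length $\leq 1$, and the kernel of $\Pic(C)\to\Pic(C_1)$ has dimension $\leq 1$. This kernel contains $G$: applying ${\mathcal H}om(\cI,-)$ to $M\otimes\cI\cong\cI$ gives $M\otimes{\mathcal A}\cong{\mathcal A}$. So we obtain the bound $(2m+1)+1=2n$.
\end{proof}

\underline{\it Notations:}

$\circ$ $\bP V$ is the space of lines of a vector space or vector bundle $V$. \\
$\circ$ $\cI_{X/X'}$ is the ideal sheaf of $X$ in $X'$. \\
$\circ$ Line bundles on surfaces are written additively. On a K3 surface $\chi(D)=2+D^2/2$ and $h^2(D)=h^0(-D)$.

\section{K3 surfaces and curves of genus 7 in $\bP^3$ and $\bP^5$}

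In sections 3 and 4 we assume that $m=0$ or $m=2$. We put $r=5-m$ and $d=2+m$.

A {\it model surface} is a smooth complete intersection of three quadrics in $\bP^5$ if $m=0$, and a smooth quartic in $\bP^3$ if $m=2$. In both cases it is a K3 surface $S\subset\bP^r$, defined by equations of degree $d$. Its hyperplane class $R$ satisfies $R^2=8-2m$.

Let $C\subset S$ be a curve of degree $12-m$ and arithmetic genus 7. We denote its class by $H$ and we set
$$
N:=H-R,\qquad \xi:=\cO_C(N)=\omega_C(-1).
$$
Then
\begin{equation}\label{lattice}
H^2=12,\qquad H\cdot N=m,\qquad N^2=-4 .
\end{equation}
We will need the following four classes, all of negative self-intersection:
\begin{equation}\label{four}
N^2=-4,\quad (2N)^2=-16,\quad (H-2N)^2=-4-4m,\quad (dR-H)^2=-4 .
\end{equation}

\begin{definition}
A curve $C\subset\bP^r$ of degree $12-m$ and arithmetic genus 7 is {\it good} if it lies on a model surface $S$ such that: \\
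(1) every element of $|H|$ is integral, \\
(2) none of the classes $\pm N$, $\pm 2N$, $\pm(H-2N)$, $\pm(dR-H)$ is effective.
\end{definition}

Good curves are planar, and they are allowed to be singular.

\begin{lemma}\label{good}
Let $C\subset S$ be a good curve. Then: \\
(1) $|H|$ is base-point-free of dimension 7 and $h^1(H)=0$. \\
(2) $h^1(2N)=6$ and $h^1(H-2N)=2m$, while $N$ and $dR-H$ have no cohomology. \\
(3) $\cO_C(1)$ is non special and $C$ is embedded by the complete linear system $|\cO_C(1)|$. \\
(4) $H^0(\cI_{C/\bP^r}(d))=H^0(\cI_{S/\bP^r}(d))$ and $H^i(\cI_{C/\bP^r}(d))=0$ for $i>0$. In particular $S$ is determined by $C$. \\
(5) Every element of $|H|$ is a good curve.
\end{lemma}

\begin{proof}
(1) holds for every integral curve of positive self-intersection on a K3 surface, ([SD]). (2) follows from (\ref{four}), Riemann-Roch and condition (2) of the definition. For (3) and (4) use (2) and the exact sequences
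$$
0\to\cO_S(-N)\to\cO_S(R)\to\cO_C(1)\to 0,
$$
$$
0\to\cI_{S/\bP^r}(d)\to\cI_{C/\bP^r}(d)\to\cO_S(dR-H)\to 0 .
$$
Here $\cI_{S/\bP^r}(d)$ has no higher cohomology, because $S$ is a complete intersection K3 surface and $d>0$. (5) is clear, since the definition only involves $S$ and $H$.
\end{proof}

We denote by $S_C$ the model surface of a good curve $C$.

\begin{proposition}\label{exist}
Good curves exist.
\end{proposition}

\begin{proof}
Let $\Lambda=\mathbb ZH\oplus\mathbb ZN$ be the lattice defined by (\ref{lattice}). It is even of signature $(1,1)$. Hence it is the Picard lattice of a projective K3 surface $S$, ([M] cor. 2.9). The square of $aH+bN$ is
$$
4(3a^2-b^2)\ \text{ if } m=0,\qquad 4(3a^2+ab-b^2)\ \text{ if } m=2 .
$$
The forms in brackets have discriminants 12 and 13, which are not squares. So every non zero class has a non zero square, divisible by 4. By adjunction every irreducible curve on $S$ has self-intersection $\geq 4$. By the Hodge index theorem it follows that
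$$
D_1\cdot D_2\geq 4
$$
for all non zero effective divisors $D_1$, $D_2$, possibly equal.

Up to changing the signs of $H$ and $N$, we can assume that $H$ is ample. Then $R:=H-N$ is ample too, since $R^2>0$ and $R\cdot H>0$. The surface $S$ contains no curve of self-intersection $-2$, $0$ or $2$. By Saint-Donat's theorems ([SD] 5.2, 6.1, 7.2), $R$ is then very ample and, if $R^2=8$, the image of $S$ is cut out by quadrics. Thus $R$ embeds $S$ as a model surface.

No class of negative square is effective, so condition (2) of the definition holds. If $H=D_1+D_2$ with $D_1$, $D_2$ effective and non zero, then $12=H^2\geq 16$. This is absurd, so condition (1) holds too.
\end{proof}

\begin{definition}
$\mathbb H_0$ is the set of good curves in the Hilbert scheme of $\bP^r$, and $\mathbb H_1$ is the universal curve over it. For $\eps=0,1$ we write the points of $\mathbb H_\eps$ as pairs $(C,Z)$, where $Z\subset C$ has length $\eps$.
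\end{definition}

\begin{proposition}\label{open}
$\mathbb H_0$ is open in the Hilbert scheme, and the surfaces $S_C$ form a smooth family over it.
\end{proposition}

\begin{proof}
Let $C$ be good. By \ref{good} (4) and base change, the spaces $H^0(\cI_{C'/\bP^r}(d))$ form a vector bundle for $C'$ near to $C$. It has rank 3 if $m=0$ and rank 1 if $m=2$. It defines a family of complete intersections $S'\supset C'$, which is smooth near to $C$. Condition (2) of the definition is open by semicontinuity. By \ref{good} (1) the linear systems $|C'|$ form a $\bP^7$-bundle near to $C$. The non integral curves form a closed subset of this bundle, and the projection to the base is proper. Hence condition (1) is open too.
\end{proof}

Let $\gamma:=\dim PGL(r+1)$ and $h:=25+\gamma$.

\begin{proposition}\label{hilb}
$\mathbb H_\eps$ is an integral unirational variety of dimension $h+\eps$, for $\eps=0,1$.
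\end{proposition}

\begin{proof}
By \ref{good} (3), a good curve is given by the following data: an abstract planar curve $C$, a line bundle $\xi\in\Pic^m(C)$ such that $\omega_C\otimes\xi^{-1}$ is non special, and a basis of $H^0(\omega_C\otimes\xi^{-1})$ up to a common scalar. Line bundles on curves are unobstructed, and so are the sections of non special line bundles. Hence the morphism $\mathbb H_0\to\mathfrak M$ is smooth. By \ref{open} its fibre at $C$ is open in a $PGL(r+1)$-bundle over an open set of $\Pic^m(C)$. So the non empty fibres are irreducible of dimension $7+\gamma$. By (c) and \ref{exist}, $\mathbb H_0$ is smooth and irreducible of dimension $h$. The universal curve is flat over $\mathbb H_0$ with integral fibres, so $\mathbb H_1$ is integral.

By (d) there is a rational variety $T$ carrying a family of pointed curves $(C,p,y_1,\dots,y_7)$ which dominates ${\mathcal M}_{7,8}$. Put
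$$
\xi=\cO_C(y_1+\dots+y_7-(7-m)p).
$$
By Jacobi inversion, a general point of $T$ gives a general triple $(C,p,\xi)$. After shrinking $T$, the spaces $H^0(\omega_C\otimes\xi^{-1})$ form a trivial vector bundle on it. The choice of a basis then defines a dominant rational map $T\times PGL(r+1)\dashrightarrow\mathbb H_1$. Finally $\mathbb H_1$ dominates $\mathbb H_0$.
\end{proof}

\section{The family of good curves endowed with a square root}

In this section $(m,\eps)$ is one of the pairs
$$
(0,1),\quad (2,0),\quad (2,1),
$$
so that $n=m+\eps$ is respectively $1$, $2$, $3$. Let $(C,Z)\in\mathbb H_\eps$ and let $S=S_C$. We consider the vector spaces
$$
U:=H^0(\cI_{Z/S}(H)),\qquad V:=H^1(\cI_{Z/S}(H-2N))^*,\qquad W:=H^1(\cO_S(-2N))^* .
$$
By \ref{good} and the exact sequence $0\to\cI_{Z/S}\to\cO_S\to\cO_Z\to 0$ we have
\begin{equation}\label{dims}
\dim U=8-\eps,\qquad \dim V=2m+\eps\geq 1,\qquad \dim W=6 .
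\end{equation}
These dimensions are constant and $\mathbb H_\eps$ is reduced. So the three spaces are the fibres of vector bundles ${\mathcal U}$, ${\mathcal V}$, ${\mathcal W}$ on $\mathbb H_\eps$, whose formation commutes with base change. Note that $U$, $V$, $W$ depend only on $S$, $Z$ and the line bundle $H$. They do not depend on the choice of $C$ in $\bP U$.

Multiplication by $f\in U$ is a map $\cO_S(-2N)\to\cI_{Z/S}(H-2N)$. Taking $H^1$ and dualizing, we obtain
$$
\mu_f:V\to W .
$$
The expression $\mu_f(e)$ is bilinear in $f\in U$ and $e\in V$.

\begin{lemma}\label{kernel}
Let $f\in U$ be an equation of $C$. Then $\Ker\mu_f\cong\Hom(\cI_{Z/C},\xi^2)$.
\end{lemma}

\begin{proof}
Since $\cO_C(H)=\omega_C$, multiplication by $f$ gives the exact sequence
$$
0\to\cO_S(-2N)\to\cI_{Z/S}(H-2N)\to\cI_{Z/C}\otimes\xi^{-2}\otimes\omega_C\to 0 .
$$
We have $h^2(-2N)=h^0(2N)=0$. So the cokernel of the map induced by $f$ on $H^1$ is $H^1(\cI_{Z/C}\otimes\xi^{-2}\otimes\omega_C)$. By Serre duality on $C$, its dual is $\Hom(\cI_{Z/C},\xi^2)$.
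\end{proof}

\begin{definition}
$\mathbb B:=\bP{\mathcal V}$ is the family of triples $(C,Z,[e])$, with $(C,Z)\in\mathbb H_\eps$ and $[e]\in\bP V$. We denote by $\mathbb Y\subset\mathbb B$ the closed subset defined by $\mu_f(e)=0$, where $f$ is an equation of $C$.
\end{definition}

By \ref{hilb} and (\ref{dims}), $\mathbb B$ is an integral unirational variety and
$$
\dim\mathbb B=h+\eps+(2m+\eps-1)=h+2n-1 .
$$
By \ref{kernel}, a point of $\mathbb Y$ is a good curve $C$ together with a point $(\xi,Z,[\phi])$ of $Y(C)$ such that $\xi=\omega_C(-1)$.

\begin{lemma}\label{linear}
Let $(C_0,Z,[e])$ be any point of $\mathbb B$. Then
$$
\{[f]\in\bP U\ /\ \mu_f(e)=0\}
$$
is a non empty linear system on $S_{C_0}$. If $C$ belongs to it then $(C,Z,[e])\in\mathbb Y$.
\end{lemma}

\begin{proof}
The map $f\mapsto\mu_f(e)$ is linear from $U$ to $W$, and $\dim U\geq 7>\dim W$. By \ref{good} (5), every $C\in\bP U$ is a good curve with the same surface and the same class as $C_0$.
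\end{proof}

In particular $\mathbb Y$ is not empty. So far we do not know that any of these curves is smooth. This is part of the next statement.

\begin{proposition}\label{main}
$\mathbb Y$ is irreducible of dimension $h+2n-7$, and its general point corresponds to a smooth curve. The formulae (\ref{cover}) define a dominant rational map $\mathbb Y\dashrightarrow\cR_{7,2n}$.
\end{proposition}

\begin{proof}
$\mathbb Y$ is the zero set in $\mathbb B$ of a section of a vector bundle of rank 6, namely the pull-back of ${\mathcal W}$ twisted by $\cO_{\bP{\mathcal V}}(1)$. Hence every irreducible component of $\mathbb Y$ has dimension
\begin{equation}\label{lower}
\geq h+2n-7 .
\end{equation}

Now consider the morphism $\mathbb Y\to\mathfrak M$. A point of its fibre at $C$ is determined by a point $(\xi,Z,[\phi])$ of $Y(C)$ and by a basis of $H^0(\omega_C\otimes\xi^{-1})$ up to a scalar. By \ref{bound} every fibre has dimension $\leq 2n+\gamma$. By (c) the part of $\mathbb Y$ lying over singular curves has dimension at most
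$$
17+2n+\gamma=h+2n-8 .
$$
By (\ref{lower}) it contains no irreducible component of $\mathbb Y$. Therefore the open set $\mathbb Y^{\circ}$ lying over smooth curves is dense in $\mathbb Y$. In particular it is not empty. The same bound on the fibres gives $\dim\mathbb Y^\circ\leq 18+2n+\gamma=h+2n-7$.

Let ${\mathcal C}\to T$ be a family of smooth curves over an irreducible base, in which every curve of genus 7 occurs. For instance take the Hilbert scheme of smooth tricanonical curves. Let $Y_T$ be the variety of the 4-tuples $(t,\xi,Z,[\phi])$ with $(\xi,Z,[\phi])\in Y({\mathcal C}_t)$. It is irreducible by \ref{irr} and the remarks following it, and it dominates $\cR_{7,2n}$.

Over the open set of $Y_T$ where $\omega\otimes\xi^{-1}$ is non special, consider the $PGL(r+1)$-bundle of the bases of $H^0(\omega\otimes\xi^{-1})$ up to a scalar. Let $\Omega$ be the set of its points which define an embedding onto a good curve. By \ref{open}, $\Omega$ is open. By \ref{good} (3) and \ref{kernel}, it maps onto $\mathbb Y^\circ$. Since $\mathbb Y^\circ$ is not empty, $\Omega$ is a dense open set of an irreducible variety. Hence $\mathbb Y^\circ$ and $\mathbb Y$ are irreducible.

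Finally $\Omega$ dominates $Y_T$, hence it dominates $\cR_{7,2n}$. This map factors through $\mathbb Y^\circ$.
\end{proof}

\section{The unirationality results}

We keep the assumptions of section 4. To parametrize $\mathbb Y$ we consider two curves on the same surface. The first one is arbitrary and only serves to define the surface. The second one carries the double cover.

\begin{definition}
$\mathbb I$ is the family of 4-tuples $(C_0,Z,[e],C)$ such that: \\
$\circ$ $(C_0,Z,[e])\in\mathbb B$, \\
$\circ$ $C\in\bP U$ is a curve on $S_{C_0}$, linearly equivalent to $C_0$ and containing $Z$, \\
$\circ$ $\mu_f(e)=0$, where $f$ is an equation of $C$.
\end{definition}

$\mathbb I$ is a closed subset of the pull-back of $\bP{\mathcal U}$ to $\mathbb B$. It is endowed with two maps
$$
\alpha:\mathbb I\to\mathbb B,\qquad \beta:\mathbb I\to\mathbb Y,
$$
which send $(C_0,Z,[e],C)$ respectively to $(C_0,Z,[e])$ and to $(C,Z,[e])$.

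\begin{proposition}\label{two}
(1) $\beta$ is a $\bP^{7-\eps}$-bundle. In particular $\mathbb I$ is irreducible. \\
(2) $\mathbb I$ is birational to $\mathbb B\times\bP^{1-\eps}$. In particular $\mathbb I$ is unirational.
\end{proposition}

\begin{proof}
(1) By \ref{good} (4) and (5), the curves $C_0$ and $C$ play symmetric roles in the second condition of the definition. They define the same surface, the same class $H$ and the same space $\bP V$. The third condition does not involve $C_0$. Hence, given $(C,Z,[e])\in\mathbb Y$, the curve $C_0$ is an arbitrary element of $\bP U$. So $\mathbb I$ is the pull-back of $\bP{\mathcal U}$ to $\mathbb Y$. By \ref{main} it is irreducible of dimension $h+2n-\eps$.

(2) By \ref{linear}, $\alpha$ is surjective. Over $\mathbb B$, the set $\mathbb I$ is the projectivized kernel of a map of vector bundles, given on the fibres by $f\mapsto\mu_f(e)$. This map has constant rank on a dense open set of $\mathbb B$. Over that open set $\mathbb I$ is the projectivization of a non zero vector bundle. Since $\mathbb I$ is irreducible, it is birational to $\mathbb B\times\bP^k$, where
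$$
k=\dim\mathbb I-\dim\mathbb B=1-\eps. \qedhere
$$
\end{proof}

\begin{theorem}
$\cR_{7,2n}$ is unirational for every $n\geq 1$.
\end{theorem}

\begin{proof}
Let $n=1$, $2$ or $3$. Then $\mathbb I$ is unirational and dominates $\mathbb Y$, by \ref{two}. Moreover $\mathbb Y$ dominates $\cR_{7,2n}$, by \ref{main}.

Let $n\geq 4$. As in the proof of \ref{hilb}, there is a rational variety $T$ carrying a family of pairs $(C,\eta)$ which dominates the universal Picard variety of degree $n$. At a general point of $T$ the line bundle $\eta^2$ is general of degree $2n\geq 8$, so that $h^0(\eta^2)=2n-6$. The linear systems $|\eta^2|$ thus form a projective bundle over an open set of $T$, and this bundle is rational. For a general $(C,B,\eta)\in\cR_{7,2n}$ the pair $(C,\eta)$ is general, since the Abel--Jacobi map is surjective in degree $2n\geq 7$. Hence the bundle dominates $\cR_{7,2n}$.
\end{proof}

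\begin{remark}
For $n=1,3$ the construction keeps track of the branch point $Z$. So it proves the unirationality of the moduli spaces of these covers with one distinguished branch point. In particular the moduli space of double covers of curves of genus 7 with two {\it ordered} branch points is unirational. Note also that $\cR_{7,2}$ dominates the boundary divisor $\Delta_0^{\rm ram}$ of $\overline{\cR}_8$, (cfr. [FL] section 1). Hence this divisor is unirational.
\end{remark}

\begin{remark}
The method stops at genus 7. The triples $(S,N,C)$, where $S$ is a K3 surface, $C\subset S$ has genus $g$ and $N$ is a class independent of $C$, depend on at most $18+g$ moduli. The universal Picard variety has dimension $4g-3$, and $18+g\geq 4g-3$ only if $g\leq 7$. We do not know whether $\cR_{8,2}$, $\cR_{8,4}$ and $\cR_{8,6}$ are unirational.
\end{remark}

\end{document}
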